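\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oo}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Undecidability of twisting for $R$-matrices\\[2mm]
with spectral parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that no algorithm decides whether two unitary rational
solutions of the Yang--Baxter equation are related by a polynomial
Drinfeld twist, even when their size is fixed. The twist-equivalent
pairs are not recursively enumerable, so no effective list of
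constructions accounts for all twists. Undecidability also holds for
solutions with the difference property, if the twist may have poles at
coinciding spectral parameters. Already in dimension eight no finite
number of strands determines twist equivalence. This answers negatively,
for solutions with spectral parameter, a question of Kulish and Mudrov.
The twists are built from a Clifford algebra, which glues solutions of
linear systems over $\Ft$ into polynomial intertwiners.
\end{abstract}

\section{Introduction}

Twisting \cite{D} changes a quantum group and its $R$-matrix while
keeping the tensor category of representations. Many twists are known in
closed form. Among them are the factorizable twists of \cite{RSTS,R}, the
twists for all Belavin--Drinfeld triples \cite{ESS}, and twists of
Yangians, which give new integrable models \cite{KST,KS}. When Kulish and
Mudrov obtained the esoteric quantum groups in this way \cite{KM1}, they
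pointed out that a general theory of such transformations was lacking.
The first task of such a theory would be to tell whether two given
$R$-matrices are related by a twist.

In \cite{KM2} the same authors made this task concrete, in a setting
which includes spectral parameters. They showed that a twist amounts to a
sequence of invertible intertwiners $\Omega_n$ between the two braid
actions on $n$ strands, one for each $n$. They asked whether the
existence of $\Omega_3$ implies that of all the others, which would
reduce twisting to finitely many matrix equations. For constant solutions
this relation has since been studied under the name of
$\infty$-equivalence \cite{MRT,MR}. Martin and Rowell \cite{MR} proved
that, in each dimension, finitely many strands determine the composition
factors of all the braid group representations.

In this paper we prove that for solutions with spectral parameter there
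is neither such a reduction nor any other effective criterion. For every
recursively enumerable set $S$ we construct a computable sequence of
pairs $R_m,R'_m$ of unitary rational $R$-matrices of one and the same
size, such that $R'_m$ is a polynomial twist of $R_m$ exactly when
$m\notin S$ (Theorem~\ref{T2}). A second undecidability theorem covers
$R$-matrices which depend only on the difference of the spectral
parameters (Theorem~\ref{T3}). All the matrices used are diagonal, so
twist equivalence is undecidable in every class containing the rational
purely elastic scattering matrices. We do not settle the corresponding
problem for invertible constant $R$-matrices.

The main step is a passage from local to global. The obstructions to a
twist are read off at single points of the space of spectral parameters.
When they vanish, one still has to produce matrices $\Omega_n$ which are
polynomial, have polynomial inverses and respect all permutations. We do
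this by Clifford multiplication, in the manner of \cite{ABS}, together
with an equivariant form of Serre's general position argument \cite{Se}.
The logical part adapts known ideas. These are Post's description of a
machine by rewriting rules \cite{P}, the simulation of machines in
modules over metabelian groups \cite{Kh,U}, and Kari's use of a layer of
bits over a finite tiling \cite{Ka}.

The paper is arranged as follows. Sec.~2 recalls twisting in matrix form.
In Sec.~3 we introduce a class of diagonal $R$-matrices and find when two
of them are related by a twist. The smallest examples, given in Sec.~4,
answer the three-strand question. Secs.~5 and~6 contain the two
undecidability theorems. Some consequences and remaining problems are
collected in the Conclusion.

\section{Twisting of $R$-matrices}

Let $V$ be a finite-dimensional complex vector space and $R(\la,\mu)$ a
rational function with values in ${\rm End}(V\oo V)$. On $V^{\oo n}$ we
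write $R_{ij}$ for $R_{ij}(\la_i,\la_j)$. We call $R$ a {\em unitary
$R$-matrix} of size $\dim V$ if
\begin{equation}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{12}R_{21}=1 .
\label{YB}
\end{equation}
Denote by $\tau_i$ the operation on matrix functions which exchanges the
tensor factors $i$ and $i+1$ together with the variables $\la_i$ and
$\la_{i+1}$.

Let $U_n$ be either $\C^n$ or its open subset of points with distinct
coordinates, and let $\cO_n$ be the ring of regular functions on $U_n$.
Two $R$-matrices on $V$ are {\em equivalent on $n$ strands} if there is
$\Omega_n\in GL(V^{\oo n}\oo\cO_n)$ such that
\begin{equation}
R'_{i,i+1}\,\Omega_n=\tau_i(\Omega_n)\,R_{i,i+1},\qquad 1\le i<n .
\label{Int}
\end{equation}
Suppose that this holds for all $n$, and take $\Omega_1=1$. The matrices
$$
F^{k,l}=(\Omega_k\oo\Omega_l)^{-1}\,\Omega_{k+l}
$$
then satisfy the twist equation
$$
(F^{j,k}\oo 1)\,F^{j+k,l}=(1\oo F^{k,l})\,F^{j,k+l},
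$$
and $R'=F_{21}RF^{-1}$ with $F=F^{1,1}$. They are the components of a
twisting element of the bialgebra dual to the FRT algebra of $R$.
Conversely, every twisting element gives a sequence $\Omega_n$
\cite[Theorem 3]{KM2}.

Accordingly we say that $R'$ is a {\em twist} of $R$ if the two are
equivalent on $n$ strands for all $n$. The twist is {\em polynomial} when
$U_n=\C^n$, and {\em regular off the diagonals} for the other choice of
$U_n$.

Some regularity has to be required. By (\ref{YB}), $R$ defines a
semilinear action of the symmetric group $S_n$ on
$V^{\oo n}\oo\C(\la_1,\dots,\la_n)$. Any two such actions are isomorphic
by Hilbert's Theorem 90. So rational solutions of (\ref{Int}) always
exist, the factorizing $F$-matrices of \cite{MS} being an example.

\section{Diagonal $R$-matrices and their twists}

We start from the following data.
\begin{itemize}
\item A finite set $\Phi$ of invertible affine maps of $\C$, such that
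the $2|\Phi|$ maps $\phi^{\pm1}$, $\phi\in\Phi$, are pairwise distinct.
\item A finite set $T$ and a finite vector space $A$ over $\Ft$. The
elements of $X=T\times A$ are called colours.
\item For each $\phi\in\Phi$ and $t,t'\in T$, two linear forms
$\al_\phi^{tt'},\beta_\phi^{tt'}$ on $A$ and an element
$\gamma_\phi^{tt'}\in\Ft$.
\end{itemize}
For colours $c=(t,a)$ and $c'=(t',a')$ put
$$
\nu_\phi(c,c')=\al_\phi^{tt'}(a)+\beta_\phi^{tt'}(a'),\qquad
\nu'_\phi(c,c')=\nu_\phi(c,c')+\gamma_\phi^{tt'}.
$$
These elements of $\Ft$ are read as the integers $0$ and $1$ when they
occur in exponents.

Let $W=\Lambda(\C^2)$ be the four-dimensional exterior algebra. Let
$\Sigma$ be the operator on $W\oo W$ equal to $-1$ on the product of two
odd vectors and to $1$ on the other homogeneous products. On
$V=\C^X\oo W$ define
\begin{equation}
R(\la,\mu)=\sum_{c,c'\in X}\ \prod_{\phi\in\Phi}
\frac{(\mu-\phi(\la))^{\nu_\phi(c,c')}}
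     {(\la-\phi(\mu))^{\nu_\phi(c',c)}}\;
 e_{cc}\oo e_{c'c'}\oo\Sigma ,
\label{Rdiag}
\end{equation}
and define $R'$ by the same formula with $\nu'$. Both matrices are
diagonal and satisfy (\ref{YB}).

Fix $n$. An {\em edge} is a triple $e=(i,j,\phi)$ with $i\ne j$ and
$\phi\in\Phi$. It has the linear function and the hyperplane
$$
u_e=\la_j-\phi(\la_i),\qquad H_e=\{u_e=0\}.
$$
By the condition on $\Phi$, these hyperplanes are pairwise distinct, and
none of them is a diagonal $\la_i=\la_j$. From now on $c=(t,x)$ denotes a
colouring of all strands, with $t\in T^n$ and $x\in A^n$. We write
$$
\nu_e(c)=\nu_\phi(c_i,c_j),\qquad \nu'_e(c)=\nu'_\phi(c_i,c_j),\qquad
\gamma_e(t)=\gamma_\phi^{t_it_j}.
$$
To a point $p\in U_n$ and $t\in T^n$ we attach the linear system
\begin{equation}
\nu_e(t,x)=\gamma_e(t)\quad\mbox{for all edges $e$ with $p\in H_e$},
\label{Sys}
\end{equation}
with unknown $x\in A^n$. We shall see that these systems govern the
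existence of $\Omega_n$.

First we remove the rational factors from (\ref{Int}). Let $D$ be the
diagonal operator which multiplies the vectors with colouring $c$ by
$$
\prod_{e=(i,j,\phi),\ i<j}u_e^{\nu_e(c)},
$$
and define $D'$ in the same way using $\nu'$. Then
$R_{i,i+1}=\tau_i(D)^{-1}\Sigma_{i,i+1}D$, and similarly for $R'$. In
terms of
$$
\Theta=D'\,\Omega_nD^{-1}
$$
equation (\ref{Int}) becomes
$\Sigma_{i,i+1}\Theta=\tau_i(\Theta)\Sigma_{i,i+1}$.

Identify $W^{\oo n}$ with the exterior algebra on generators
$\theta_{i\al}$, where $1\le i\le n$ and $\al=1,2$. The last equation
says that $\Theta$ is invariant under $S_n$, which permutes
simultaneously the variables, the factors $\C^X$ and the generators
$\theta_{i\al}$. We call such $\Theta$ {\em symmetric}.

The blocks of $\Theta$ and $\Omega_n$, which take values in
${\rm End}(W^{\oo n})$, are related by
\begin{equation}
(\Omega_n)_{c'c}=\Theta_{c'c}
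\prod_{e=(i,j,\phi),\ i<j}u_e^{\,\nu_e(c)-\nu'_e(c')} .
\label{Blocks}
\end{equation}
Let $\Omega_n$ be regular and $\Theta$ symmetric. By (\ref{Blocks}),
$\Theta$ can have poles only along the $H_e$ with $i<j$. After reversing
the order of the strands, it can have poles only along those with $i>j$.
Hence it has none. Moreover, $\Theta_{c'c}$ vanishes on $H_e$ whenever
$\nu_e(c)=0$ and $\nu'_e(c')=1$. This follows from (\ref{Blocks}) for
$i<j$, and by symmetry for the other edges.

Conversely, these two properties of $\Theta$ make $\Omega_n$ regular,
because the hyperplanes are distinct. The same reasoning applies to the
inverse matrices. Let $K_e\subset V^{\oo n}$ be the span of the vectors
whose colouring has $\nu_e(c)=0$, and let $K'_e$ be the corresponding
span for $\nu'_e$. We have obtained the following.

\begin{lemma}\label{L1}
$R$ and $R'$ are equivalent on $n$ strands if and only if there is a
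symmetric $\Theta\in GL(V^{\oo n}\oo\cO_n)$ such that
$\Theta(p)K_e=K'_e$ for every edge $e$ and every $p\in H_e\cap U_n$.
\end{lemma}

Only orders of vanishing along hyperplanes were used. So the lemma is
equally valid with holomorphic functions on $U_n$ in place of $\cO_n$.

\medskip\noindent
{\bf The obstruction.}
Suppose that the system (\ref{Sys}) has no solution for some $(p,t)$.
Then there is a set $J$ of edges whose hyperplanes pass through $p$, such
that
\begin{equation}
\sum_{e\in J}\nu_e(t,\cdot)=0,\qquad \sum_{e\in J}\gamma_e(t)=1 .
\label{Dep}
\end{equation}
Consider the sums over all colourings
$$
Z=\sum_{c}\prod_{e\in J}(-1)^{\nu_e(c)},\qquad
Z'=\sum_{c}\prod_{e\in J}(-1)^{\nu'_e(c)} .
$$
For fixed $t'\in T^n$, the colourings $(t',x)$ contribute to $Z$ the sum
of a character of $A^n$, which is $0$ or $|A|^n$. Their contribution to
$Z'$ is the same up to sign. By (\ref{Dep}), for $t'=t$ the two
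contributions are $|A|^n$ and $-|A|^n$. Thus $Z'<Z$.

On the other hand, a matrix $\Theta$ as in Lemma~\ref{L1} would give
$$
\dim\bigcap_{e\in I}K_e=\dim\bigcap_{e\in I}K'_e
\quad\mbox{for all } I\subset J .
$$
The sums $Z$ and $Z'$ are expressed through these dimensions by one and
the same inclusion--exclusion formula, so they would be equal. Therefore
$\Theta$ does not exist, even as a holomorphic function.

\medskip\noindent
{\bf The construction.}
Suppose now that for every $p\in U_n$ and $t\in T^n$ the system
(\ref{Sys}) has a solution with
\begin{equation}
x_i=x_j\quad\mbox{whenever}\quad (p_i,t_i)=(p_j,t_j).
\label{Sym}
\end{equation}
For $t\in T^n$ and $x\in A^n$, let $E_{t,x}$ be the operator on
$(\C^X)^{\oo n}$ which sends each colouring $(t,y)$ to $(t,y+x)$ and
kills the colourings $(t',y)$ with $t'\neq t$. The operators
$$
b=\sum_{t,x}b_{t,x}E_{t,x},\qquad b_{t,x}\in\cO_n ,
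$$
form a commutative algebra $\cB$, finite over $\cO_n$, on which $S_n$
acts. The points of its maximal spectrum are the triples $(p,t,\chi)$,
where $p\in U_n$, $t\in T^n$ and $\chi$ is a character of $A^n$. The
value of $b$ at such a point is $\sum_x b_{t,x}(p)\chi(x)$.

For $\epsilon\in\Ft$ put
$$
\cB_\epsilon=\{\,b\in\cB:\ u_e \mbox{ divides } b_{t,x}
\mbox{ whenever } \nu_e(t,x)\ne\epsilon\,\gamma_e(t)\,\}.
$$
Both spaces are $\cO_n$-modules stable under $S_n$. Since
$\nu_e(t,\cdot)$ is linear, we have
$\cB_\epsilon\cB_{\epsilon'}\subset\cB_{\epsilon+\epsilon'}$. In
particular $\cB_0$ is a subalgebra containing $\cO_n$, and $\cB$ is
integral over it. We proceed in four steps.

\smallskip
1. {\em There are $S_n$-invariant elements $z_1,\dots,z_L\in\cB_1$
without common zeros.}

Given $(p,t)$, take a solution $x$ of (\ref{Sys}) and (\ref{Sym}). Choose
a polynomial $h$ which is divisible by every $u_e$ with $u_e(p)\ne0$,
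equals $1$ at $p$, and vanishes at the other points of the orbit $S_np$.
Then $hE_{t,x}\in\cB_1$. Put
$$
z=\sum_{w\in S_n}w(hE_{t,x}).
$$
Only the permutations which fix both $p$ and $t$ contribute to the value
of $z$ at $(p,t,\chi)$. By (\ref{Sym}) they also fix $x$, so this value
is a positive multiple of $\chi(x)$. Hence the invariant elements of
$\cB_1$ generate the unit ideal of $\cB$, and finitely many of them
suffice.

\smallskip
2. {\em There are elements $s_{i\al}\in\cB_1$, with $1\le i\le n$ and
$\al=1,2$, which have no common zeros and satisfy
$w(s_{i\al})=s_{w(i)\al}$.}

Take
$$
s_{i\al}=\sum_{l=1}^L h_{\al l}(\la_i)\,z_l ,
$$
where the $h_{\al l}$ are polynomials in one variable of degree less than
$n$. Consider a point $(p,t,\chi)$ at which $p$ has exactly $r$ distinct
coordinates. Some $z_l$ is non-zero there, and polynomials of degree less
than $n$ take arbitrary values at $r$ points. So the vanishing of all
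$s_{i\al}$ at this point imposes $2r$ independent linear conditions on
the coefficients of the $h_{\al l}$. The points in question form a
variety of dimension $r<2r$. Hence a generic choice of the $h_{\al l}$
works.

\smallskip
3. {\em There are elements $r_{i\al}\in\cB_1$ with
$\sum s_{i\al}r_{i\al}=1$ and $w(r_{i\al})=r_{w(i)\al}$.}

The set $\sum s_{i\al}\cB_1$ is an ideal of $\cB_0$ containing all
$s_{i\al}^2$. Every maximal ideal of $\cB_0$ lies under a maximal ideal
of $\cB$, so by step 2 this ideal contains $1$. This gives elements
$r_{i\al}$ with the first property. Replacing them by
$\frac1{n!}\sum_w w(r_{w^{-1}(i)\al})$ preserves it and gives the second.

\smallskip
4. {\em The intertwiner.}

Let $\theta_{i\al}$ act on $W^{\oo n}$ by left multiplication, and let
$\partial_{i\al}$ be the corresponding odd derivative. Put
\begin{equation}
\Theta=\sum_{i,\al}\bigl(s_{i\al}\oo\theta_{i\al}
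        +r_{i\al}\oo\partial_{i\al}\bigr).
\label{Cliff}
\end{equation}
This matrix is symmetric. As $\cB$ is commutative, the Clifford relations
give $\Theta^2=\sum s_{i\al}r_{i\al}=1$.

A non-zero block of $\Theta$ connects two colourings $c=(t,y)$ and
$c'=(t,y+x)$, in one direction or the other. For these colourings
$$
\nu_e(c)+\nu'_e(c')=\nu_e(t,x)+\gamma_e(t).
$$
By the definition of $\cB_1$, both blocks $\Theta_{c'c}$ and
$\Theta_{cc'}$ vanish on $H_e$ unless $\nu_e(c)=\nu'_e(c')$. Thus on
$H_e$ the involution $\Theta$ maps $K_e$ into $K'_e$ and $K'_e$ into
$K_e$, and Lemma~\ref{L1} applies.

\medskip
Combining the obstruction and the construction, we get the criterion used
in the rest of the paper.

\begin{proposition}\label{Crit}
Let $R$ and $R'$ be given by {\rm(\ref{Rdiag})}.

{\rm(a)} If the system {\rm(\ref{Sys})} has no solution for some
$p\in U_n$ and $t\in T^n$, then {\rm(\ref{Int})} has no solution which is
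holomorphic and invertible on $U_n$.

{\rm(b)} If for all $p\in U_n$ and $t\in T^n$ the system
{\rm(\ref{Sys})} has a solution satisfying {\rm(\ref{Sym})}, then $R$ and
$R'$ are equivalent on $n$ strands. One can take
$\Omega_n=D'^{-1}\Theta D$ with $\Theta$ given by {\rm(\ref{Cliff})}.
\end{proposition}

If all maps in $\Phi$ are translations, then $R$ and $R'$ depend only on
$\mu-\la$. In this case $\Omega_n$ can be made to depend only on the
differences $\la_i-\la_j$: subtract the mean of the variables from each
of its arguments.

\section{The three-strand problem}

Let $m\ge2$ be even. Take $T$ to be a point, $A=\Ft$ and
$\Phi=\{\la+1,\ \la+m\}$. For both maps put $\nu_\phi(a,b)=a+b$ and
$\gamma_\phi=1$. With $u=\mu-\la$, the matrices (\ref{Rdiag}) are
\begin{equation}
\begin{aligned}
R(u)&=(\Pi_{=}+f(u)\,\Pi_{\ne})\oo\Sigma,\\
R'(u)&=(f(u)\,\Pi_{=}+\Pi_{\ne})\oo\Sigma,
\end{aligned}
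\qquad
f(u)=\frac{(u-1)(u-m)}{(u+1)(u+m)} .
\label{Eight}
\end{equation}
Here $\Pi_{=}$ and $\Pi_{\ne}$ are the projections of $\C^2\oo\C^2$ onto
the basis vectors with equal and with different indices.

Join two complex numbers if they differ by $\pm1$ or $\pm m$. The system
(\ref{Sys}) asks that $x_i\ne x_j$ whenever $p_i$ and $p_j$ are joined.
It has a solution satisfying (\ref{Sym}) if the graph on the set
$\{p_1,\dots,p_n\}$ is bipartite, and no solution otherwise.

In a cycle of this graph the number of unit steps is even, because $m$ is
even. An odd cycle therefore has an odd number of steps $\pm m$. Their
sum is non-zero and must be compensated by at least $m$ unit steps. So an
odd cycle has at least $m+1$ vertices. The points $0,1,\dots,m$ form such
a cycle. Proposition~\ref{Crit} now gives

\begin{theorem}\label{T1}
The unitary $R$-matrices {\rm(\ref{Eight})}, of size $8$, have polynomial
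intertwiners $\Omega_n$ with polynomial inverses for all $n\le m$. They
are not equivalent on $m+1$ strands, even off the diagonals. Hence no
finite number of strands determines twist equivalence in this size.
\end{theorem}

For $m=4$ this is a pair which satisfies the three-strand conditions of
\cite{KM2} and is not related by a twist.

The situation is different for the constant Drinfeld--Jimbo matrix $R_S$
of $gl(N)$, from which the esoteric matrices are obtained. Suppose that
$q$ is not a root of unity. Let $R'$ be a constant invertible solution of
size $N$ which is equivalent to $R_S$ on three strands. It satisfies the
Hecke relation, so $V^{\oo n}$ is a module over the semisimple Hecke
algebra. Let $m_\kappa$ be the multiplicity in it of the simple module
labelled by the partition $\kappa$.

As in \cite{H,Da}, the assignment $s_\kappa\mapsto m_\kappa$ is a
homomorphism of the ring of symmetric functions, non-negative on the
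Schur functions. By Thoma's theorem \cite{Th}, there are numbers
$a_i,b_i,c\ge0$ such that it takes the following values on the power
sums:
$$
\pi_1=c+\sum(a_i+b_i),\qquad
\pi_k=\sum a_i^k+(-1)^{k-1}\sum b_i^k\quad(k\ge2).
$$
For $R_S$ all $\pi_k$ are equal to $N$. So for $R'$ we have
$\pi_1=\pi_2=\pi_3=N$, and the Cauchy--Schwarz inequality gives
$$
N\le\sum(a_i^2+b_i^2)\le
\Bigl(\sum(a_i+b_i)\Bigr)^{1/2}\Bigl(\sum(a_i^3+b_i^3)\Bigr)^{1/2}\le N .
$$
Equality forces $c=0$, $b_i=0$, and the non-zero $a_i$ to be $N$ ones.
Thus all the multiplicities agree with those of $R_S$, and we have

\begin{proposition}
If $q$ is not a root of unity, every constant invertible $R$-matrix
equivalent to $R_S$ on three strands is a twist of $R_S$.
\end{proposition}

\section{Polynomial twists and the halting problem}

Fix a recursively enumerable set $S$ of non-negative integers and a
transcendental number $s$. We encode $S$ first in a module, then in a
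system of functional equations, and finally in a pair of $R$-matrices.

\medskip\noindent
{\bf The machine.}
Consider a deterministic Turing machine whose tape has the form
$\rhd\,a_1\dots a_r\lhd$, with cells numbered $0,\dots,r+1$. The $a_j$
are ordinary symbols, among which are $\bullet$ and the blank $\square$.
The machine has one halting state $q_h$. In any other state it acts as
follows.
\begin{itemize}
\item On $\rhd$ it keeps this symbol and moves to the right.
\item On an ordinary symbol it writes an ordinary symbol and moves by one
cell.
\item On $\lhd$ it replaces this symbol by $\square\lhd$, without moving
or changing its state.
\end{itemize}
We choose the machine and a state $q_1$ with the following property.
Started in the state $q_1$ on the symbol $\lhd$, it runs forever exactly
when $a_1=\dots=a_r=\bullet$ and $r\notin S$.

\medskip\noindent
{\bf The module.}
Number all the symbols by $0,\dots,d-1$. Let $G$ be the group of affine
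maps generated by
$$
\si(\la)=s^d\la,\qquad t_b(\la)=\la+b,\quad b\in B=\Z[s^{\pm1}],
$$
with composition as the product. In the group algebra $\Ft[G]$ put
$$
y_{j,a}=1+t_{s^{a-dj}},\qquad j\in\Z,\quad 0\le a<d .
$$
These elements commute, and $y_{j,a}\si^k=\si^ky_{j+k,a}$. The group $B$
is free abelian on the powers of $s$. So in the quotient $\Ft[G/2B]$ we
have $y_{j,a}^2=0$, and the products of $\si^k$ with squarefree monomials
in the $y_{j,a}$ form a basis.

Let $Q$ consist of the states of the machine and two more elements $f$
and $*$. Let $M$ be the free right $\Ft[G]$-module with basis $e_q$,
$q\in Q$. A {\em configuration} is an element
$$
e_q\,\si^k\,y_{0,\rhd}\,y_{1,a_1}\cdots y_{r,a_r}\,y_{r+1,\lhd},
\qquad 0\le k\le r+1,
$$
where $q$ is a state of the machine and the $a_j$ are ordinary. It
describes the machine with its head at the cell $k$. Put also
$$
Y_{r,k}=y_{0,\rhd}\,y_{r+1,\lhd}\prod_{j=1}^{k-1}y_{j,\bullet},
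\qquad r\ge0,\quad k\ge1 .
$$
Given $m\ge0$, let $M_m\subset M$ be the submodule generated by the
following finitely many elements, which we call relations:
\begin{align}
&e_q\,y_{0,a}+e_{q'}\,\si^{\epsilon}y_{0,a'}
 &&\mbox{for each instruction }(q,a)\to(q',a',\epsilon),\ a\ne\lhd,
 \label{r1}\\
&e_q\,y_{0,\lhd}+e_q\,y_{0,\square}\,y_{1,\lhd}
 &&\mbox{for each state }q\ne q_h,\label{r2}\\
&e_{q_h},\label{r3}\\
&e_f+e_f\,\si\,y_{0,\bullet},\label{r4}\\
&e_f\,y_{0,\lhd}+e_{q_1}y_{0,\lhd},\label{r5}\\
&e_*+e_f\,\si\,Y_{m,1}.\label{r6}
\end{align}
In (\ref{r1}), $\epsilon=\pm1$ is the direction of the move. Only
(\ref{r6}) depends on $m$, and its number of terms does not.

By (\ref{r6}), (\ref{r4}) and (\ref{r5}), modulo $M_m$ we have
$$
e_*\equiv e_f\si Y_{m,1}\equiv\dots\equiv e_f\si^{m+1}Y_{m,m+1}
\equiv e_{q_1}\si^{m+1}Y_{m,m+1}.
$$
The last element is the starting configuration for the tape
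$\rhd\bullet^m\lhd$. By (\ref{r1}) and (\ref{r2}), each configuration is
congruent to the next one. So if $m\in S$, then (\ref{r3}) gives
$e_*\in M_m$.

Let now $m\notin S$. We define a linear map $\ell\colon M\to\Ft$. On the
summands with $q\ne*$ it factors through $\Ft[G/2B]$. It equals $1$ on
the following basis elements and $0$ on all the others:
\begin{itemize}
\item the configurations from which the machine runs forever;
\item the elements $e_f\si^kY_{r,k}$ with $k\ge1$ and $r\notin S$.
\end{itemize}
On the remaining summand put $\ell(e_*g)=\ell(e_f\si Y_{m,1}\,g)$ for
$g\in G$. Then $\ell(e_*)=1$, and $\ell$ kills all multiples of
(\ref{r6}).

We check that $\ell$ kills the product of any other relation with
$\si^kY$, where $Y$ is a squarefree monomial. For (\ref{r1}) this product
is
$$
e_q\si^ky_{k,a}Y+e_{q'}\si^{k+\epsilon}y_{k,a'}Y .
$$
If the first term is a configuration, then the second is the next
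configuration. If the second term is a configuration, then so is the
first, because $a$ and $a'$ are either both ordinary or both equal to
$\rhd$. In all cases $\ell$ takes the same value on the two terms. The
same argument applies to (\ref{r2}). The multiples of (\ref{r3}) are
killed because the machine halts in the state $q_h$.

For (\ref{r4}) the two terms are $e_f\si^kY$ and
$e_f\si^{k+1}y_{k,\bullet}Y$. The value of $\ell$ on each of them is $1$
exactly when $k\ge1$ and $Y=Y_{r,k}$ with $r\notin S$. For (\ref{r5}) the
value on each term is $1$ exactly when $k=r+1$ and
$y_{k,\lhd}Y=Y_{r,r+1}$ with $r\notin S$. Here we use the choice of the
machine. Thus $\ell$ vanishes on $M_m$.

\medskip\noindent
{\bf The functional equations.}
Write each relation as $\rho=\sum_{q,g}c_{q,g}\,e_qg$. Let
$G_\rho\subset G$ be the finite set of group elements which occur in it,
and let $\xi_{\rho,g}(x)=\sum_qc_{q,g}x_q$ for $x\in\Ft^Q$. To $\rho$ we
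attach the equations
\begin{equation}
\sum_{g\in G_\rho}\xi_{\rho,g}\bigl(x(g(\la))\bigr)=0,\qquad\la\in\C,
\label{Fun}
\end{equation}
for an arbitrary function $x\colon\C\to\Ft^Q$.

Put $\la_0=1/2$. The group $G$ acts freely on the orbit of this point,
since $s^{dk}\la_0+b=\la_0$ with $b\in B$ gives $2b=1-s^{dk}$, and hence
$k=0$, $b=0$.

If $m\notin S$, put $x_q(g(\la_0))=\ell(e_qg)$, and let $x=0$ outside the
orbit. This is a solution of all the equations (\ref{Fun}), and it has
$x_*(\la_0)=1$. If $m\in S$, then $e_*$ is a finite sum of elements
$\rho g$. The sum of the corresponding equations (\ref{Fun}), taken at
the points $g(\la_0)$, reads $x_*(\la_0)=0$.

\medskip\noindent
{\bf The $R$-matrices.}
It remains to rewrite (\ref{Fun}) and the condition $x_*(\la_0)=1$ as
equations which involve two points each. Let $T$ be a point. Let $A$ be
the space of tuples $(x,z,v,v')$, where $x\in\Ft^Q$, $v,v'\in\Ft$, and
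$z=(z_{\rho,g})_{\rho,\,g\in G_\rho}$ has entries in $\Ft$ subject to
\begin{equation}
\sum_{g\in G_\rho}z_{\rho,g}=0\quad\mbox{for each }\rho .
\label{Vert}
\end{equation}
Choose integers $n_\rho$ and $n_0$, and let $\Phi$ consist of the maps
$$
\phi_{\rho,g}(\la)=g^{-1}(\la)+n_\rho,\qquad
\phi_1(\la)=\la+n_0,\qquad \phi_2(\la)=2\la-\la_0+n_0 .
$$
The maps $\phi_2^{\pm1}$ are distinguished by their slopes. Any other
coincidence among the maps $\phi^{\pm1}$ is either impossible or imposes
a non-trivial linear equation on the chosen integers, as one sees by
comparing the values at $0$. So integers for which $\Phi$ satisfies the
condition of Sec.~3 exist, and they can be found by a search.

Define $\al_\phi,\beta_\phi,\gamma_\phi$ so that the equations
$\al_\phi(a(\la))+\beta_\phi(a(\phi(\la)))=\gamma_\phi$, for a function
$a=(x,z,v,v')\colon\C\to A$, are
\begin{align}
\xi_{\rho,g}(x(\la))+z_{\rho,g}(\phi_{\rho,g}(\la))&=0,\label{b1}\\
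v(\la)+v'(\phi_1(\la))&=0,\label{b2}\\
x_*(\la)+v(\la)+v'(\phi_2(\la))&=1.\label{b3}
\end{align}
Let $R_m,R'_m$ be the resulting matrices (\ref{Rdiag}). Their entries lie
in $\Q(s)(\la,\mu)$ and are computable from $m$. Their size $4|A|$ does
not depend on $m$.

Equation (\ref{b1}) says that
$z_{\rho,g}(\la+n_\rho)=\xi_{\rho,g}(x(g(\la)))$. This determines $z$,
and (\ref{Vert}) then becomes (\ref{Fun}). Equation (\ref{b2}) determines
$v'$, and (\ref{b3}) then becomes
\begin{equation}
v(\la)+v(2\la-\la_0)=1+x_*(\la).
\label{Mark}
\end{equation}
The map $\la\mapsto2\la-\la_0$ fixes $\la_0$, and all its other orbits
are infinite. So (\ref{Mark}) can be solved for $v$ exactly when
$x_*(\la_0)=1$.

Suppose that $m\notin S$. Then (\ref{b1})--(\ref{b3}) have a solution
$a\colon\C\to A$. For every $n$ and every $p\in\C^n$, the tuple
$(a(p_1),\dots,a(p_n))$ satisfies (\ref{Sys}) and (\ref{Sym}). By
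Proposition~\ref{Crit}(b), $R'_m$ is a polynomial twist of $R_m$.

Suppose that $m\in S$. Finitely many equations (\ref{b1}), taken at
points of the orbit $G\la_0$, together with (\ref{Vert}) imply
$x_*(\la_0)=0$. Equations (\ref{b2}) and (\ref{b3}) at $\la_0$ imply
$x_*(\la_0)=1$, since $\phi_1(\la_0)=\phi_2(\la_0)$. Each of these
equations connects two different points, because $\phi_{\rho,g}$ and
$\phi_1$ are non-trivial elements of $G$ and the orbit is free. Let
$p_1,\dots,p_n$ be the distinct points involved. The system (\ref{Sys})
at $p$ contains all these equations, so it has no solution, and
Proposition~\ref{Crit}(a) applies.

This completes the proof of our main result.

\begin{theorem}\label{T2}
Let $S$ be a recursively enumerable set of non-negative integers. There
are a number $N$ and a computable sequence of pairs $R_m,R'_m$ of unitary
$R$-matrices of size $N$, with entries in $\Q(s)(\la,\mu)$, which have
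the following properties.

{\rm(a)} If $m\notin S$, then $R'_m$ is a polynomial twist of $R_m$.

{\rm(b)} If $m\in S$, then for some $n$ equation {\rm(\ref{Int})} has no
solution which is holomorphic and invertible off the diagonals.

In particular, for a suitable fixed size, no algorithm decides whether
two unitary rational $R$-matrices are related by a polynomial twist, and
the pairs so related are not recursively enumerable.
\end{theorem}

The last assertion is obtained by taking $S$ non-recursive. By (a) and
(b), it also holds for entire twists and for twists regular off the
diagonals.

\section{$R$-matrices with the difference property}

For twists regular off the diagonals one can work with translations
alone. We use the finite tiling problem.

A tile is a unit square with coloured sides. Consider a finite set of
tiles which contains the blank tile, all of whose sides have a
distinguished blank colour. A {\em finite tiling} is a tiling of the
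plane by translates of these tiles, placed at the points of $\Z^2$, in
which adjacent sides have the same colour and the number of non-blank
tiles is finite and positive. No algorithm decides whether a given set of
tiles admits a finite tiling \cite{Ka}.

Let $T$ be the set of pairs consisting of a non-blank tile and a mark in
$\Ft$. Let $A=\Ft^3$ and $\Phi=\{\la+1,\ \la+\sqrt{-1}\}$. For $t\in T$,
let $\delta$ run over the non-blank sides of its tile. Choose linear
forms $b_{t,\delta}$ on $A$ whose only linear relation is
$\sum_\delta b_{t,\delta}=0$. Choose also elements $k_{t,\delta}\in\Ft$
whose sum is the mark of $t$.

Let $\phi(\la)=\la+1$. If the east side of $t$ and the west side of $t'$
have the same non-blank colour, put
$$
\al_\phi^{tt'}=b_{t,{\rm east}},\qquad
\beta_\phi^{tt'}=b_{t',{\rm west}},\qquad
\gamma_\phi^{tt'}=k_{t,{\rm east}}+k_{t',{\rm west}} ,
$$
and call the pair of sides matched. Otherwise let all three be zero. For
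the second map do the same with the north side of $t$ and the south side
of $t'$. The matrices $R,R'$ given by (\ref{Rdiag}) depend only on
$\mu-\la$.

Take a point $p$ with distinct coordinates and $t\in T^n$, and imagine
the tile $t_i$ placed at $p_i$. The system (\ref{Sys}) has one equation
for each matched pair of adjacent sides, apart from equations $0=0$.
Since the $p_i$ are distinct, each side belongs to at most one such pair.

Let $J$ be a set of matched pairs. By the choice of the forms
$b_{t,\delta}$, we have $\sum_{e\in J}\nu_e(t,\cdot)=0$ exactly when, for
every $i$, the set $J$ uses either all or none of the non-blank sides of
$t_i$. In that case $\sum_{e\in J}\gamma_e(t)$ is the sum of the marks of
the tiles used.

If such a set $J$ is non-empty, it gives a finite tiling. Indeed, keep
the used tiles which lie in one coset of $\Z+\Z\sqrt{-1}$, and fill the
rest of this coset with blank tiles. Every non-blank side is matched, so
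every other side faces a blank side. Conversely, a finite tiling in which
exactly one non-blank tile has the mark $1$ gives a set $J$ satisfying
(\ref{Dep}).

So a finite tiling exists if and only if one of the systems (\ref{Sys})
at a point with distinct coordinates is inconsistent. Condition
(\ref{Sym}) is empty at such points. By Proposition~\ref{Crit}, $R'$ is a
twist of $R$ regular off the diagonals exactly when there is no finite
tiling. We conclude:

\begin{theorem}\label{T3}
No algorithm decides whether two unitary $R$-matrices $R(u),R'(u)$ with
entries in $\Q(\sqrt{-1})(u)$ are related by a twist regular off the
diagonals. This remains true if the twist is required to depend only on
the differences of the spectral parameters.
\end{theorem}

\section{Conclusion}

Twisting of $R$-matrices with spectral parameter cannot be reduced to a
finite problem. Factorizable twists, canonical elements of dual pairs of
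subalgebras and their compositions are usually certified by finitely many
matrix identities. Theorem~\ref{T2} shows that every effective collection
of such certificates misses some polynomial twist, already between
diagonal matrices of a fixed size.

It also shows that the number of strands needed to distinguish $R_m$ from
$R'_m$ is not bounded by any computable function of $m$, when $S$ is not
recursive. Otherwise the complement of $S$ could be enumerated by
searching for finitely many polynomial intertwiners with coefficients
algebraic over $\Q(s)$.

Three cases are not covered by these results:

\smallskip\noindent
(i) invertible constant $R$-matrices, for which we do not know whether a
number of strands depending only on the size determines twist
equivalence;

\smallskip\noindent
(ii) solutions equal to the permutation at $\la=\mu$, which define spin
chains with nearest-neighbour interaction;

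\smallskip\noindent
(iii) decidability for polynomial twists of solutions with the difference
property, where Theorem~\ref{T1} excludes only a bound on the number of
strands in terms of the size.

\end{document}
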